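\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\MM}{\mathcal M}
\newcommand{\Cyl}{\mathsf C}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp scattering regularity for NLS]{Sharp scattering regularity for
small and large solutions of the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
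We consider $(D_t+\Delta_{g(t)}+V)u=c|u|^{p-1}u$ on $\RR^{n+1}$, where $p$ is
odd and the nontrapping metric and the potential are compactly supported
perturbations in spacetime. Gell-Redman, Gomes and Hassell proved, for
$(n,p)\ne(1,3)$, that the scattering map preserves the module regularity space
$\W^k$ for small data and $k>\max(n/2+2,3)$. We prove this for every integer
$k\ge s_c=n/2-2/(p-1)$, with smallness needed only in the critical norm, and we
show that this range of $k$ is optimal. For the defocusing equation with
$s_c\le1$ we remove the smallness assumption: the scattering map is an analytic
diffeomorphism of $\W^k$ for every $k\ge1$. This extends a theorem of Hassell
and Jia ($s_c<1$, $k\ge2$) to the energy-critical equations in dimensions three
and four, with no restriction on the size of the time-dependent metric. In the
excluded case $(n,p)=(1,3)$ we show that even the modified scattering map fails
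to preserve $\W^k$, $k\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the scattering map of the equation
\begin{equation}\label{eq:nls}
Pu=(D_t+\Delta_{g(t)}+V)u=N[u],\qquad N[u]=c|u|^{p-1}u,
\end{equation}
on $\RR^n_z\times\RR_t$, in the setting of Gell-Redman, Gomes and Hassell
\cite{GGH}. We write $D=-i\partial$. The operator $\Delta_{g(t)}$ is the
positive Laplacian of a smooth family of nontrapping metrics, and $V$ is smooth
and may be complex. Outside the set $\{|z|\le R,\ |t|\le T\}$, $P$ is the free
operator $P_0=D_t+\Delta$. The power $p\ge3$ is an odd integer, and $c\in\CC$;
the defocusing case is $c<0$. The scaling-critical exponent
\[
s_c=\frac n2-\frac2{p-1}
\]
is nonnegative unless $(n,p)=(1,3)$. We exclude that pair everywhere except in
Theorem~\ref{thm:cubic}.

The incoming and outgoing data of a solution are the limits
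\begin{equation}\label{eq:data}
f_\pm=\lim_{t\to\pm\infty}\LL_tu,\qquad
\LL_tu(\zeta)=(4\pi it)^{n/2}e^{-it|\zeta|^2}u(2t\zeta,t).
\end{equation}
The final state problem asks for $u$ given $f_-$, and the scattering map is
$S:f_-\mapsto f_+$. Data are measured in the spaces $\W^k$, $k=0,1,2,\dots$,
of \cite{TDSL}. A function lies in $\W^k$ if it is mapped to $L^2(\RR^n_\zeta)$
by all products of at most $k$ of the operators
\[
\zeta_j,\qquad D_{\zeta_j},\qquad \zeta_iD_{\zeta_j}-\zeta_jD_{\zeta_i}.
\]
The intersection of these spaces is the Schwartz class $\mathcal S$. We also
use $\HH^s=\ang\zeta^{-s}L^2$, the Fourier transform of $H^s$. Note that
$\W^k\subset\HH^k$.

\subsection{Previous results from \cite{GGH} and \cite{HJ}}
The main theorem of \cite{GGH} states that if $k>\max(n/2+2,3)$ and $f_-$ is
small in $\W^k$, then the final state problem has a unique small solution and
$f_+\in\W^k$. The proof uses Fredholm theory on spacetime Hilbert spaces, and
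the restriction on $k$ comes from an algebra property of those spaces. The case
$(n,p)=(1,3)$, where \eqref{eq:data} needs a logarithmic phase correction, is
left there as a question.

Hassell and Jia \cite{HJ} obtained the conclusion for $k\ge2$ and large data,
for the defocusing equation with $0\le s_c<1$. This covers $n=1$, $n=2$ and the
cubic equation for $n=3$. They also allow certain potentials without compact
support. Their argument needs an a priori bound in $L^{p-1}_tL^\infty_z$, and
does not reach the energy-critical pairs $(n,p)=(3,5)$ and $(4,3)$.

\subsection{New results}
Put
\begin{equation}\label{eq:ab}
a=\frac{(p-1)(n+2)}2,\qquad b=\frac{2(n+2)}n .
\end{equation}
A \emph{global solution} is a distributional solution of \eqref{eq:nls} in
$C(\RR;L^2)\cap L^a(\RR^{n+1})\cap L^b(\RR^{n+1})$. We shall see that such a
solution has both limits \eqref{eq:data} in $L^2$, and that either limit
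determines it. Let $\OO_\pm\subset L^2$ be the set of all $f_\pm$ that arise in
this way. Then $S:\OO_-\to\OO_+$ is a bijection.

\begin{theorem}\label{thm:main}
Let $k\ge s_c$ be an integer.
\begin{enumerate}
\item[(i)] The sets $\OO_\pm\cap\W^k$ are open in $\W^k$, and $S$ is a
real-analytic diffeomorphism from $\OO_-\cap\W^k$ onto $\OO_+\cap\W^k$. For
such data both limits \eqref{eq:data} hold in the norm of $\W^k$.
\item[(ii)] There is $\epsilon_0>0$, independent of $k$, such that every $f$
with $\|f\|_{\HH^{s_c}}\le\epsilon_0$ lies in $\OO_-$. If in addition
$f\in\W^k$, then $\|Sf\|_{\W^k}\le C_k\|f\|_{\W^k}$.
\end{enumerate}
\end{theorem}

Thus the $\W^k$ norm may be arbitrarily large, and a single smallness condition
suffices for $S$ to preserve the Schwartz class. For defocusing equations up to
and including the energy-critical ones, no smallness is needed.

\begin{theorem}\label{thm:large}
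Let $c<0$ and $s_c\le1$. Then $\HH^1\subset\OO_\pm$. For every $k\ge1$, the map
$S$ is a real-analytic diffeomorphism of $\W^k$ onto itself, and
\[
\|Sf\|_{\W^k}\le C\big(k,\|f\|_{\HH^1}\big)\,\|f\|_{\W^k}.
\]
\end{theorem}

The next two results show that the range of $(n,p,k)$ in
Theorem~\ref{thm:main} is the correct one.

\begin{theorem}\label{thm:sharp}
Let $k$ be an integer with $0\le k<s_c$.
\begin{enumerate}
\item[(i)] If $c>0$, there are Schwartz functions with arbitrarily small $\W^k$
norm that do not lie in $\OO_-$. The corresponding solutions blow up in finite
time.
\item[(ii)] If $c\neq0$, no map from a neighbourhood of $0$ in $\W^k$ to $\W^k$
that agrees with $S$ on $\OO_-\cap\mathcal S$ is Fr\'echet differentiable at
$0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cubic}
Let $(n,p)=(1,3)$, $P=P_0$, $c=-2$ and $k\ge2$. There are solutions
$u\in C(\RR;H^1)$ with modified asymptotics
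\begin{equation}\label{eq:modified}
\Big\|\LL_tu-f_\pm\exp\Big(\mp\frac i{2\pi}|f_\pm|^2\log|t|\Big)
\Big\|_{L^\infty}\to0,\qquad t\to\pm\infty,
\end{equation}
for which $f_-$ is arbitrarily small in $\W^k$ but $f_+\notin\W^k$.
\end{theorem}

The most substantial step is the case $s_c=1$ of Theorem~\ref{thm:large}. There
the metric is not a small perturbation, the energy is not conserved, and
geodesics may refocus. We bound the $L^a$ norm on a short time interval by
counting. Each unit of $\|u\|_{L^a}^a$ produces a bubble of concentration.
Bubbles that cluster at one scale and location belong to a single Euclidean
solution, so a cluster has boundedly many members. Distinct clusters draw on
almost orthogonal parts of the energy present at the start of the interval, so
there are boundedly many clusters.

\begin{remark}
Theorem~\ref{thm:large} reaches every integer $k\ge s_c$ except $k=0$ for the
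mass-critical pairs $(1,5)$ and $(2,3)$. In that case Theorem~\ref{thm:main}
applies, but we do not prove that $\OO_-=L^2$ for a nonflat metric. We make no
claim about large data when $s_c>1$, where defocusing blowup can occur
\cite{MRRS}. We do not treat the derivative nonlinearities of \cite{GGH}.
\end{remark}

\subsection{Relation to existing literature}
Our solutions lie in Strichartz spaces with module regularity, not in the
Hilbert spaces of \cite{GGH}. The generators are those used in \cite{HJ}.
Theorem~\ref{thm:main} adapts the critical theory of Cazenave and Weissler
\cite{CW}, and the classical persistence of regularity and decay
\cite{HNT,Caz}, to this module and to variable coefficients. A
Gagliardo--Nirenberg inequality for the module, with $L^\infty$ as the base
norm, appears in \cite{HJ}. We need one with base norm $L^a$.

The Euclidean energy-critical theorems \cite{CKSTT,RV} are used as a black box,
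following Ionescu, Pausader and Staffilani \cite{IPS}. The closest earlier work
is that of Jao \cite{Jao}. He studied the quintic equation on time-independent
nontrapping perturbations of $\RR^3$, and proved scattering for small
perturbations. Proposition~\ref{prop:waves}(ii) is a time-dependent version of
his weak dispersive estimate, and the use of semiclassical propagation to
handle refocusing is his idea. Extracting bubbles from subintervals goes back
to Bourgain \cite{Bou}, and orthogonal frames to \cite{BG,Ker}. Chen and Wang
\cite{ChW} also argue on shrinking intervals without induction on energy, for
the focusing equation on $\mathbb T^3$.

For $(n,p)=(1,3)$, Hayashi and Naumkin \cite{HN} constructed the modified
scattering operator with a small loss of regularity. Theorem~\ref{thm:cubic}
says that some loss is unavoidable. It is a consequence of the
Zakharov--Manakov asymptotic formula \cite{ZM}, in the form proved by Deift and
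Zhou \cite{DZ}.

\subsection{Structure of this article}
Section~\ref{sec:linear} sets up the function spaces and the linear theory, and
Section~\ref{sec:mult} contains the multiplication estimate. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:exist}, Theorem~\ref{thm:large} in
Section~\ref{sec:large}, and Theorems~\ref{thm:sharp} and \ref{thm:cubic} in
Section~\ref{sec:sharp}. The appendix proves the facts about concentrated
linear waves that are needed in the energy-critical case.

\section{Module regularity and linear theory}\label{sec:linear}

Let $\mu=(\det g)^{1/4}$. Replacing $u$ by $\mu u$, and $V$ by another smooth
compactly supported function, we may assume from now on that
\begin{equation}\label{eq:reduced}
P=D_t+A(t)+V,\qquad A(t)=D_ig^{ij}D_j,\qquad N[u]=c\,\omega|u|^{p-1}u .
\end{equation}
Here repeated indices are summed and $\omega=\mu^{1-p}>0$. Since $\mu-1$ is
smooth and supported in $\{|z|\le R,\ |t|\le T\}$, this changes neither the
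asymptotic data nor the function spaces.

\subsection{Module regularity spaces}
Let $I$ be a closed subinterval of $[-\infty,\infty]$, and let
$\|\cdot\|_{q,I}$ be the norm of $L^q(\RR^n\times I)$. Define the profile of
$u$ by $\Pi u(t)=\mathcal Fe^{it\Delta}u(t)$, where
$\mathcal F\phi(\zeta)=\int e^{-iz\cdot\zeta}\phi\,dz$. The operators
\begin{equation}\label{eq:gen}
D_{z_j},\qquad z_j-2tD_{z_j},\qquad z_iD_{z_j}-z_jD_{z_i}
\end{equation}
commute with $P_0$, and $\Pi$ intertwines them, up to sign, with the generators
of $\W^k$. We write $\Gamma^\alpha$ for a product of $|\alpha|$ of them, in any
order.

We use two scales of spaces. Each triple $(B,X,Y)$ consists of a data space, a
solution space and a forcing space. In both scales $X(I)$ is the space of $u$
with $\Pi u\in C(I;B)$ and $[u]_I<\infty$, with norm
$\sup_I\|\Pi u\|_B+[u]_I$.
\begin{itemize}
\item The triple $(\HH^s,X^s,Y^s)$ of order $s\in\RR$ has
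\[
[u]_I=\|\ang D^su\|_{b,I},\qquad \|F\|_{Y^s(I)}=\|\ang D^sF\|_{b',I}.
\]
\item The triple $(\W^k,X^k_\MM,Y^k_\MM)$ of order $k$ has
\[
[u]_I=\sum_{|\alpha|\le k}\|\Gamma^\alpha u\|_{b,I},\qquad
\|F\|_{Y^k_\MM(I)}=\sum_{|\alpha|\le k}\|\Gamma^\alpha F\|_{b',I}.
\]
\end{itemize}
Clearly $X^k_\MM\subset X^k$ and $Y^k_\MM\subset Y^k$. We call a triple
\emph{admissible} if its order is at least $s_c$.

Since $s_c\ge0$ we have $a\ge b$. Define $\rho$ by $2/a+n/\rho=n/2$. By
H\"older's inequality the norms of $L^\infty_tL^2_z$ and $L^b_{t,z}$ control
that of $L^a_tL^\rho_z$. Also $1/\rho-1/a=s_c/n$, so Sobolev embedding gives
\begin{equation}\label{eq:embed}
\|u\|_{a,I}\le C\|u\|_{X^{s_c}(I)}\le C\|u\|_{X(I)}
\quad\text{for admissible triples.}
\end{equation}

The explicit kernel of $e^{-it\Delta}$ gives
\begin{equation}\label{eq:LPi}
\LL_tu=e^{i\Delta_\zeta/4t}\,\Pi u(t).
\end{equation}
The operator $e^{i\Delta_\zeta/4t}$ commutes with $D_\zeta$ and with rotations,
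and conjugation by it changes $\zeta_j$ by $\pm D_{\zeta_j}/2t$. Hence it and
its inverse are uniformly bounded on $\W^k$ for $|t|\ge1$, and tend strongly to
the identity as $|t|\to\infty$. So \eqref{eq:data} holds in $\W^k$ if and only
if $\Pi u(t)\to f_\pm$ in $\W^k$.

\subsection{Linear estimates}
Let $U(t,t')$ be the unitary propagator of $D_t+A(t)$. We use the following
Strichartz and local smoothing estimate of Staffilani and Tataru \cite{ST}; see
also \cite[\S1.2]{MMT}. For $\chi\in C_c^\infty(\RR^n)$, and uniformly in
$t_0\in[-T,T]$,
\begin{equation}\label{eq:ST}
\|U(\cdot,t_0)\phi\|_{b,[-T,T]}+
\|\chi U(\cdot,t_0)\phi\|_{L^2([-T,T];H^{1/2})}\le C\|\phi\|_{L^2}.
\end{equation}
(The nontrapping condition is uniform in $t$, by compactness.) For $P_0$ the
$L^b$ estimate holds globally in time. We also use the Christ--Kiselev lemma
\cite{CK}: if an integral operator in time is bounded from $L^{q_1}$ to
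$L^{q_2}$, with values in Banach spaces and $q_1<q_2$, then so is its
truncation to $t'<t$.

\begin{lemma}\label{lem:sob}
Let $s\in\RR$, $t_0\in I\subset[-T,T]$ and $Pu=F$, with $u\in C(I;H^{s'})$ for
some $s'$. Then
\begin{equation}\label{eq:sob1}
\|u\|_{X^s(I)}+\|\chi u\|_{L^2H^{s+1/2}}\le
C\big(\|u(t_0)\|_{H^s}+\|F\|_{Y^s(I)}\big).
\end{equation}
If $V=0$ and $F$ is supported over a fixed ball in $z$, then also
\begin{equation}\label{eq:sob2}
\|u\|_{X^s(I)}\le C\big(\|u(t_0)\|_{H^s}+\|F\|_{L^2H^{s-1/2}}\big).
\end{equation}
\end{lemma}

\begin{proof}
First let $V=0$ and $F=0$. Let $\Lambda(t)$ be the elliptic pseudodifferential
operator with symbol $(1+g^{ij}\zeta_i\zeta_j)^{s/2}$. Its symbol Poisson
commutes with the principal symbol of $A(t)$, so $[D_t+A,\Lambda]$ has order
$s$. The usual energy estimate then shows that $U(t,t')$ is bounded on $H^s$.
Hence $(D_t+A)\Lambda u\in L^\infty L^2$, and \eqref{eq:ST} applies to
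$\Lambda u$ by Duhamel's formula and Minkowski's inequality. Ellipticity of
$\Lambda$, and the $L^b$ boundedness of operators of order zero, give
\eqref{eq:sob1}.

Dualizing this estimate at order $-s$ bounds
$\|\int U(t_0,t')F(t')\,dt'\|_{H^s}$ by either of the two norms of $F$ in the
statement. We compose with the homogeneous estimate and apply the
Christ--Kiselev lemma, using $b'<2<b$. This gives \eqref{eq:sob1} and
\eqref{eq:sob2} for $V=0$, with continuity in time by density. Finally,
$\|Vu\|_{L^1(I';H^s)}\le C|I'|\|u\|_{X^s(I')}$, so the potential can be
absorbed on each of a bounded number of short intervals $I'$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $(B,X,Y)$ be a triple of nonnegative order and $t_0\in I$. For $f\in B$ and
$F\in Y(I)$ there is a unique $u$ with $\Pi u\in C(I;L^2)$, $Pu=F$ and
$\Pi u(t_0)=f$. It lies in $X(I)$, and
\[
\|u\|_{X(I)}\le C\big(\|f\|_B+\|F\|_{Y(I)}\big),
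\]
where $C$ is independent of $I$ and $t_0$.
\end{proposition}

\begin{proof}
Split $I$ at $\pm T$. For $|t|\ge T$ the operators $\ang D^s$ and
$\Gamma^\alpha$ commute with $P=P_0$, and the claim is the Euclidean Strichartz
estimate. For $|t|\le T$, existence and uniqueness follow from Duhamel's
formula, and Lemma~\ref{lem:sob} handles the Sobolev scale.

For the module scale choose $\chi\in C_c^\infty$ equal to $1$ on
$\{|z|\le R+1\}$. The functions $\Gamma^\alpha(\chi u)$, $|\alpha|\le k$, are
controlled by \eqref{eq:sob1} with $s=k$. For the remaining part,
\[
P_0\Gamma^\alpha(1-\chi)u=\Gamma^\alpha(1-\chi)F-\Gamma^\alpha[\Delta,\chi]u .
\]
The first term on the right is controlled in $L^{b'}$. The operator
$\Gamma^\alpha[\Delta,\chi]$ has order at most $k+1$ and compactly supported
coefficients. So the second term is controlled in $L^2H^{-1/2}$ by the local
smoothing term in \eqref{eq:sob1}. Now apply \eqref{eq:sob1} and
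\eqref{eq:sob2} with $s=0$ to the Duhamel formula for $P_0$.
\end{proof}

In particular, $U(t,t')$ preserves $\mathcal S$.

\section{Multiplication properties}\label{sec:mult}

Each generator in \eqref{eq:gen} has the form $\Gamma=-i\Xi+\theta$, where
$\Xi$ is a real divergence-free vector field and $\theta$ is a real function.
Consequently
\begin{equation}\label{eq:gauge}
\Xi(v\bar w)=i\big((\Gamma v)\bar w-v\,\overline{\Gamma w}\big),\qquad
\big|\Xi|w|\big|\le|\Gamma w| .
\end{equation}

\begin{lemma}\label{lem:GN}
Let $0\le j\le l$, $l\ge1$, and $1/r_j=(1-j/l)/a+(j/l)/b$. Then, uniformly in
$t$,
\[
\max_{|\alpha|=j}\|\Gamma^\alpha v\|_{L^{r_j}}\le
C\|v\|_{L^a}^{1-j/l}\Big(\max_{|\alpha|=l}\|\Gamma^\alpha v\|_{L^b}\Big)^{j/l}
\]
whenever $v\in L^a(\RR^n)$ and $\Gamma^\alpha v\in L^b$ for all
$|\alpha|\le l$.
\end{lemma}

\begin{proof}
We may assume $v\in\mathcal S$. Indeed, let $\chi$ be a radial cutoff. The
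operators $\chi(\epsilon z)$ and $\chi(\epsilon D)$ commute with rotations, and
their nonzero iterated commutators with the generators are $O(\epsilon)$ on
$L^b$. So $\chi(\epsilon z)\chi(\epsilon D)v\to v$ in all the norms in the
hypothesis.

Let $\phi\in\mathcal S$, $w=\Gamma\phi$ and $r=r_j\ge2$, with $0<j<l$. Since
$\int\Xi(\phi\bar w|w|^{r-2})=0$, \eqref{eq:gauge} gives
\[
\int|w|^r\le(r-1)\int|\phi|\,|w|^{r-2}|\Gamma w| .
\]
By H\"older's inequality,
$\|\Gamma\phi\|_{L^{r_j}}^2\le
C\|\phi\|_{L^{r_{j-1}}}\|\Gamma^2\phi\|_{L^{r_{j+1}}}$. Take
$\phi=\Gamma^\beta v$ with $|\beta|=j-1$. We find that the numbers
$M_j=\max_{|\alpha|=j}\|\Gamma^\alpha v\|_{L^{r_j}}$ satisfy
$M_j^2\le CM_{j-1}M_{j+1}$. This implies $M_j\le CM_0^{1-j/l}M_l^{j/l}$.
\end{proof}

\begin{proposition}\label{prop:mult}
For any triple of nonnegative order,
\begin{equation}\label{eq:mult}
\|\omega\,u_1\bar u_2u_3\cdots\bar u_{p-1}u_p\|_{Y(I)}\le
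C\sum_{j=1}^p[u_j]_I\prod_{i\ne j}\|u_i\|_{a,I}.
\end{equation}
In particular,
\begin{align}
\|N[u]\|_{Y(I)}&\le C\|u\|_{a,I}^{p-1}[u]_I,\label{eq:tame}\\
\|N[u]-N[v]\|_{b',I}&\le C(\|u\|_{a,I}+\|v\|_{a,I})^{p-1}\|u-v\|_{b,I}.
\label{eq:diff}
\end{align}
\end{proposition}

\begin{proof}
Multiplication by $\omega$ is bounded on $Y$, so we ignore it. The exponents
satisfy $1/b'=(p-1)/a+1/b$. At order zero \eqref{eq:mult} is therefore
H\"older's inequality, and in the Sobolev scale it is the Kato--Ponce
inequality \cite{GO}.

In the module scale, note that the product has exactly one more unconjugated
factor than conjugated factors. Hence each generator obeys the Leibniz rule on
it, up to signs. For $|\alpha|=l\ge1$, $\Gamma^\alpha$ of the product is thus
bounded pointwise by a sum of terms $\prod_j|\Gamma^{\alpha_j}u_j|$ with
$\sum|\alpha_j|=l$. Put $\theta_j=|\alpha_j|/l$. By Lemma~\ref{lem:GN} and
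H\"older's inequality in $z$ and $t$, the $L^{b'}$ norm of such a term is at
most
\[
C\prod_j\|u_j\|_{a,I}^{1-\theta_j}[u_j]_I^{\theta_j}
=C\prod_j\Big([u_j]_I\prod_{i\ne j}\|u_i\|_{a,I}\Big)^{\theta_j}.
\]
Since $\sum\theta_j=1$, this is bounded by the right side of \eqref{eq:mult}.
\end{proof}

\section{Existence and asymptotics of solutions}\label{sec:exist}

A \emph{solution on $I$} is a function $u\in X^0(I)\cap L^a(\RR^n\times I)$
with $Pu=N[u]$. By \eqref{eq:tame} and Proposition~\ref{prop:linear}, the
global solutions of the introduction are exactly the solutions on
$[-\infty,\infty]$, and $f_\pm=\Pi u(\pm\infty)$.

Two solutions on $I$ with the same profile at one $t_0\in I$ coincide. To see
this, split $I$ into finitely many intervals on which both $L^a$ norms are
small, and use \eqref{eq:diff} and Proposition~\ref{prop:linear} on each in
turn.

In the rest of this section $(B,X,Y)$ is an admissible triple.

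\begin{lemma}\label{lem:local}
For every $M>0$ there is $\eta>0$ with the following property. Let
$\|f\|_B\le M$ and $t_0\in I$, and let $u_0$ solve $Pu_0=0$, $\Pi u_0(t_0)=f$.
If $\|u_0\|_{a,I}\le\eta$, then there is a solution $u\in X(I)$ with
$\Pi u(t_0)=f$ and $\|u\|_{a,I}\le2\eta$. The same holds for any smaller
$\eta$. In particular, a solution exists on a neighbourhood of any
$t_0\in[-\infty,\infty]$.
\end{lemma}

\begin{proof}
Let $P_{t_0}^{-1}$ be the solution operator of Proposition~\ref{prop:linear}
with $f=0$, and let $C_0$ be the constant there. Put
$\Phi(u)=u_0+P_{t_0}^{-1}N[u]$. The set
\[
\{u:\ [u]_I\le2C_0M,\ \|u\|_{a,I}\le2\eta\}
\]
is complete in the $L^b$ metric, by weak lower semicontinuity of the norms. On
this set, \eqref{eq:embed} and \eqref{eq:tame} give
\[
[\Phi(u)]_I\le C_0M+C\eta^{p-1}M,\qquad
\|\Phi(u)\|_{a,I}\le\eta+C\eta^{p-1}M .
\]
Since $p-1\ge2$, $\Phi$ preserves the set when $\eta$ is small, and it is a
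contraction by \eqref{eq:diff}. The fixed point lies in $X(I)$ by
Proposition~\ref{prop:linear}.
\end{proof}

\begin{proposition}\label{prop:persist}
Let $u$ be a solution on $I$ with $\Pi u(t_0)\in B$ for some $t_0\in I$. Then
$u\in X(I)$ and
\begin{equation}\label{eq:persist}
\|u\|_{X(I)}\le C\exp\big(C\|u\|_{a,I}^a\big)\|\Pi u(t_0)\|_B .
\end{equation}
All data in a neighbourhood of $\Pi u(t_0)$ in $B$ also yield solutions on $I$,
and these depend real-analytically on the data, as elements of $X(I)$.
\end{proposition}

\begin{proof}
Suppose that $u\in X(I')$ for a subinterval $I'\ni t_0$. Split $I'$ into at
most $C(1+\|u\|_{a,I}^a)$ intervals on which the $L^a$ norm is small. On each,
the term \eqref{eq:tame} can be absorbed in Proposition~\ref{prop:linear}.
Iterating gives \eqref{eq:persist} on $I'$.

Now consider the set of $t\in I$ such that $u$ belongs to $X$ on the interval
between $t_0$ and $t$. It is open in $I$, by Lemma~\ref{lem:local} and
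uniqueness. It is closed, because the uniform bound just proved puts $N[u]$ in
$Y$ up to any limit point, and then Proposition~\ref{prop:linear} applies. So
$u\in X(I)$.

By \eqref{eq:mult} and \eqref{eq:embed}, $N:X(I)\to Y(I)$ is a bounded real
polynomial map, and
\[
\|N'[u]h\|_{Y(I')}\le C(\|u\|_{a,I'}+[u]_{I'})^{p-1}\|h\|_{X(I')} .
\]
We can split $I$ into finitely many intervals $I'$ on which the coefficient is
small. Solving by Neumann series on these intervals in turn shows that
$\mathrm{Id}-P_{t_0}^{-1}N'[u]$ is invertible on $X(I)$. The analytic implicit
function theorem, applied to $u-u_0-P_{t_0}^{-1}N[u]=0$, gives the last
statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:persist} with $B=\W^k$, $I=[-\infty,\infty]$ and
$t_0=\mp\infty$. It shows that $\OO_\pm\cap\W^k$ are open, and that $S$ and
$S^{-1}$ map these sets analytically to each other. The limits \eqref{eq:data}
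hold in $\W^k$ by \eqref{eq:LPi}. This proves (i).

For (ii), apply Lemma~\ref{lem:local} with $B=\HH^{s_c}$, $M=1$ and
$t_0=-\infty$. Since $\|u_0\|_{a,\RR}\le C\|f\|_{\HH^{s_c}}$, we obtain a global
solution with $\|u\|_{a,\RR}\le C\epsilon_0$ when $\epsilon_0$ is small. This
step does not involve $k$. The estimate in $\W^k$ is then \eqref{eq:persist}.
\end{proof}

\section{Large data solutions}\label{sec:large}

In this section $c<0$ and $s_c\le1$. We use the following Euclidean results.

\begin{theorem}\label{thm:flat}
Let $P=P_0$ and $\omega=1$.
\begin{enumerate}
\item[(i)] Every $\phi\in H^1$ is the initial value of a global solution, and
its $L^a$ norm is at most $C(\|\phi\|_{H^1})$.
\item[(ii)] If $s_c=1$, every $\phi\in\dot H^1$ is the initial value of a
solution $v\in C(\RR;\dot H^1)$ with $\|v\|_{a,\RR}\le C(\|\nabla\phi\|_{L^2})$.
It is unique in $C_t\dot H^1\cap L^a$ on any interval, its energy is conserved,
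and $e^{it\Delta}v(t)$ converges in $\dot H^1$ as $t\to\pm\infty$.
\end{enumerate}
\end{theorem}

See \cite{Do1,Do2} for $s_c=0$, \cite{GV,Na,PV} for $0<s_c<1$, and
\cite{CKSTT,RV} for $s_c=1$. By a linear change of variables, (ii) also holds
for constant $g$ and $\omega$, uniformly over compact sets of these constants.

\subsection{Reduction to an estimate on short intervals}

\begin{proposition}\label{prop:apriori}
For every $E>0$ there are $\delta,L>0$ such that $\|u\|_{a,I}^a\le L$ whenever
$u\in X^1(I)$ is a solution on $I\subset[-T,T]$ with $|I|\le\delta$ and
$\sup_I\|u(t)\|_{H^1}\le E$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:large}, assuming
Proposition~\ref{prop:apriori}]
Let $0\ne f\in\HH^1$. Lemma~\ref{lem:local} gives a solution on
$[-\infty,t_0]$ with incoming data $f$, and we may assume that $t_0\le-T$ and
$\|\Pi u(t_0)\|_{\HH^1}\le2\|f\|_{\HH^1}$. By Theorem~\ref{thm:flat}(i) and
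uniqueness, it extends to $[-\infty,-T]$ with $L^a$ norm controlled by
$\|f\|_{\HH^1}$. By \eqref{eq:persist}, $\|u(-T)\|_{H^1}$ is controlled too.

For $|t|\le T$ put
\[
\mathcal E(t)=\int\Big(g^{ij}\partial_iu\,\partial_j\bar u+|u|^2+
\frac{2|c|}{p+1}\,\omega|u|^{p+1}\Big)dz .
\]
This is finite because $H^1\subset L^{p+1}$. For a solution with data in
$H^\infty$, the only terms in $\mathcal E'$ come from $\partial_tg$,
$\partial_t\omega$ and $V$, and they give $|\mathcal E'|\le C\mathcal E$. The
resulting bound passes to $H^1$ solutions by Proposition~\ref{prop:persist}.
Thus $\|u(t)\|_{H^1}$ stays below a constant depending on $\|f\|_{\HH^1}$ for
as long as $u$ exists in $[-T,T]$.

Proposition~\ref{prop:apriori} and \eqref{eq:persist} now bound the $L^a$ and
$X^1$ norms uniformly on compact subintervals of the interval of existence. So
$N[u]\in Y^1$ up to its endpoint, $u$ has a limit there in $H^1$, and
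Lemma~\ref{lem:local} continues it. Hence $u$ reaches $t=T$, and
Theorem~\ref{thm:flat}(i) continues it to $+\infty$. We have shown that
$f\in\OO_-$ and $\|u\|_{a,\RR}\le C(\|f\|_{\HH^1})$. The same argument run
backwards gives $\HH^1\subset\OO_+$. Theorem~\ref{thm:main}(i) and
\eqref{eq:persist} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori} when $s_c<1$]
Suppose that $\|u\|_{a,I}=1$. Then $\|u\|_{X^1(I)}\le C_E$ by
\eqref{eq:persist}. Split $u$ at a frequency $M\ge1$. Bernstein's inequality
and \eqref{eq:embed} give
\[
1\le C_E\big(|I|^{1/a}M^{n/2}+M^{s_c-1}\big).
\]
Taking $M$ large shows that $|I|$ is bounded below. So we may take $L=1$.
\end{proof}

For the rest of this section $s_c=1$, so $n\in\{3,4\}$. Put
\[
\sigma=\frac{n-2}2=\frac2{p-1},\qquad\text{so that }a\sigma=n+2 .
\]
Let $\Cyl(y,s,r)=\{(z,t):|z-y|\le r,\ |t-s|\le r^2\}$.

\subsection{Concentrated linear waves}
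Fix intervals $I_m\subset[-T,T]$ with $|I_m|\to0$. A \emph{frame} is a sequence
$(z_m,t_m,\lambda_m)$ with $t_m\in I_m$ and $\lambda_m\to0$, such that
$(g,\omega)(z_m,t_m)$ has a limit $(g_\infty,\omega_\infty)$. Let
$A_\infty=g_\infty^{ij}D_iD_j$. For $\phi\in\mathcal S$ define
\[
G_m\phi(z)=\lambda_m^{-\sigma}\phi\Big(\frac{z-z_m}{\lambda_m}\Big),\qquad
W_m(t)=U(t,t_m)G_m\phi .
\]
Lemma~\ref{lem:sob} gives
\begin{equation}\label{eq:Wbounds}
\|W_m\|_{X^s([-T,T])}+\|\chi W_m\|_{L^2H^{s+1/2}}\le C\lambda_m^{1-s},
\qquad s\ge0 .
\end{equation}
Let $F_{m,K}=\{(z,t):t\in I_m,\ |t-t_m|\ge K\lambda_m^2\}$. The following
proposition is proved in the appendix.

\begin{proposition}\label{prop:waves}
Let $t_m'\in I_m$ and $z_m'\in\RR^n$, and define $G_m'$ like $G_m$, with $z_m'$
in place of $z_m$.
\begin{enumerate}
\item[(i)] If $(t_m'-t_m)/\lambda_m^2\to s\in\RR$, then
$G_m^{-1}W_m(t_m')\to e^{-isA_\infty}\phi$ in $H^1$.
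\item[(ii)] If $|t_m'-t_m|/\lambda_m^2\to\infty$, then
$(G_m')^{-1}W_m(t_m')\rightharpoonup0$ in $H^l$ for every $l$.
\item[(iii)] We have
\[
\lim_{K\to\infty}\limsup_{m\to\infty}\ \sup_{y,\,s,\,r\le1}\
r^{-2}\iint_{\Cyl(y,s,r)\cap F_{m,K}}|\nabla W_m|^2=0 .
\]
\end{enumerate}
\end{proposition}

\subsection{Bubbles}
Let $\Theta_\lambda$, $\lambda\in2^{\mathbb Z}$, be smooth Littlewood--Paley
projections in $z$ to frequency $\lambda^{-1}$. Let $u\in X^1(I)$ be a solution
on $I\subset[-T,T]$ with $\sup_I\|u\|_{H^1}\le E$, and let $0<\epsilon<1$. An
\emph{$\epsilon$-bubble} of $u$ in $I$ is a triple $(z,t,\lambda)$ with
\[
t\in I,\qquad\lambda^2\le|I|/\epsilon,\qquad
|\Theta_\lambda u(z,t)|\ge\epsilon\lambda^{-\sigma}.
\]

\begin{lemma}\label{lem:bubble}
\begin{enumerate}
\item[(i)] There is $\kappa=\kappa(E,\epsilon)\in(0,1/4]$ with the following
property. For each $\epsilon$-bubble $(z,t,\lambda)$ we have
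$|\Theta_\lambda u|\ge\frac\epsilon2\lambda^{-\sigma}$ on
$B(z,\kappa\lambda)\times I'$, for some interval $I'\subset I$ of length
$\kappa^2\lambda^2$ containing $t$.
\item[(ii)] There is a collection of at most $C(E,\epsilon)\|u\|_{a,I}^a$
$\epsilon$-bubbles $(z_j,t_j,\lambda_j)$ such that, almost everywhere on
$\RR^n\times I$,
\[
|u|\le h+C_E\sum_j\lambda_j^{-\sigma}\mathbf 1_{\Cyl(z_j,t_j,\lambda_j)},
\]
where
$\|h\|_{a,I}\le C_E\big(\epsilon^{1/a}+
\epsilon^{2/n}\|\nabla u\|_{b,I}^{(n-2)/n}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation and the embedding $L^{2n/(n+2)}\subset\dot H^{-1}$ give
\begin{equation}\label{eq:dt}
\|\partial_tu\|_{L^\infty\dot H^{-1}}\le C_E .
\end{equation}
By Bernstein's inequality,
\[
|\Theta_\lambda u|+\lambda|\nabla\Theta_\lambda u|+
\lambda^2|\partial_t\Theta_\lambda u|\le C_E\lambda^{-\sigma}.
\]
This proves (i), with $\kappa$ chosen so small that also $\kappa^2\le\epsilon$.

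For each $\lambda$ choose a maximal family of bubbles of scale $\lambda$ such
that no cylinder $\Cyl(z_j,t_j,\lambda)$ contains the centre of another. These
cylinders cover all the bubbles of that scale. The sets given by (i) are
disjoint, and since $a\sigma=n+2$, each contributes at least
$C(E,\epsilon)^{-1}$ to $\|\Theta_\lambda u\|_{a,I}^a$. As $a\ge2$, we have
$\sum_\lambda\|\Theta_\lambda u\|_{a,I}^a\le C\|u\|_{a,I}^a$. This bounds the
total number of cylinders.

We also have $|\Theta_\lambda u|\le C\lambda\,\mathsf M|\nabla u|$, where
$\mathsf M$ is the maximal function in $z$. So the pointwise bound in (ii)
holds with
\[
h=\sum_{\lambda^2>|I|/\epsilon}|\Theta_\lambda u|+
\sum_\lambda\min\big(\epsilon\lambda^{-\sigma},\,
C\lambda\,\mathsf M|\nabla u|\big).
\]
By Bernstein's inequality,
$\|\Theta_\lambda u\|_{a,I}\le C_E(|I|/\lambda^2)^{1/a}$, so the first sum has
norm at most $C_E\epsilon^{1/a}$. The second sum is at most
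$C\epsilon^{2/n}(\mathsf M|\nabla u|)^{(n-2)/n}$, as in Hedberg's inequality
\cite{He}. Since $a(n-2)/n=b$, the maximal theorem completes the proof.
\end{proof}

\subsection{Counting bubbles}

\begin{proof}[Proof of Proposition~\ref{prop:apriori} when $s_c=1$]
Fix $E$ and a positive integer $L$, and suppose that no $\delta$ works for this
$L$. After shortening intervals, we obtain solutions $u_m$ on
$I_m=[\alpha_m,\beta_m]$ with
\[
|I_m|\to0,\qquad\sup_{I_m}\|u_m\|_{H^1}\le E,\qquad\|u_m\|_{a,I_m}^a=L .
\]
We show that $L$ is bounded in terms of $E$, which proves the proposition. The
positive constants $C_E$ and $\delta_E$ below do not depend on $L$. We pass to
subsequences finitely many times.

\emph{Step 1: frames.}
Split $I_m$ into intervals $I_m^1,\dots,I_m^L$ with $\|u_m\|_{a,I_m^l}=1$. By
\eqref{eq:persist}, $\|\nabla u_m\|_{b,I_m^l}\le C_E$. Choose
$\epsilon=\epsilon(E)$ so that $\|h\|_{a,I_m^l}\le1/2$ in
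Lemma~\ref{lem:bubble}(ii). Then each $I_m^l$ contains an $\epsilon$-bubble
$(z_m^l,t_m^l,\lambda_m^l)$. We have $\lambda_m^l\to0$, so along a subsequence
these bubbles form $L$ frames. We may assume that for each pair of frames the
quantity
\begin{equation}\label{eq:orth}
\frac{\lambda_m}{\lambda_m'}+\frac{\lambda_m'}{\lambda_m}+
\frac{|z_m-z_m'|}{\lambda_m}+\frac{|t_m-t_m'|}{\lambda_m^2}
\end{equation}
is either bounded or tends to infinity. Boundedness is an equivalence relation.

Choose a representative $(z_m,t_m,\lambda_m)$ of each class. We may assume that
either $(t_m-\alpha_m)/\lambda_m^2\to\infty$ or $t_m=\alpha_m$. Indeed, if the
ratio is bounded, replacing $t_m$ by $\alpha_m$ gives an equivalent frame.

\emph{Step 2: each class has at most $C_E$ members.}
Fix a class, and put $v_m(s)=G_m^{-1}u_m(t_m+\lambda_m^2s)$. Let
$s_+=\lim(\beta_m-t_m)/\lambda_m^2\in[0,\infty]$. In the two cases above let
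$I^\flat$ be $(-\infty,s_+)$ or $[0,s_+)$, respectively. In the second case
$s_+\ge\epsilon$.

The $v_m$ are bounded in $L^\infty\dot H^1$ and, by \eqref{eq:dt}, uniformly
Lipschitz in $\dot H^{-1}$. By the Arzel\`a--Ascoli theorem we may assume that
$v_m(s)\rightharpoonup v(s)$ in $\dot H^1$ for every $s\in I^\flat$. By
Rellich's theorem the convergence is strong in $L^p_{\rm loc}$, since
$p<2n/(n-2)$. Therefore
\[
(D_s+A_\infty)v=c\,\omega_\infty|v|^{p-1}v\quad\text{on }I^\flat .
\]
The norms $\|v_m\|_{L^a}$ and $\|\nabla v_m\|_{L^b}$ are scale invariant and
bounded in $m$. So $v\in L^a$ and $\nabla v\in L^b$, and the Strichartz
estimate gives $v\in C(I^\flat;\dot H^1)$. By Theorem~\ref{thm:flat}(ii), $v$
extends to a global solution, and
\begin{equation}\label{eq:vbound}
\|v\|_{a,\RR}\le C_E .
\end{equation}

For each member $l$ of the class, we may assume that the dyadic ratio
$\mu_l=\lambda_m^l/\lambda_m$ is constant, and that the sets in
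Lemma~\ref{lem:bubble}(i) converge after rescaling. The limit is the product of
a ball of radius $\kappa\mu_l$ and an interval of length $\kappa^2\mu_l^2$. By
the weak convergence, $|\Theta_{\mu_l}v|\ge\frac\epsilon2\mu_l^{-\sigma}$ in
the interior of this set. So the limiting interval contributes at least
$\delta_E$ to $\|v\|_{a,\RR}^a$. For different $l$ these intervals have
disjoint interiors, because the $I_m^l$ do. By \eqref{eq:vbound} the class has
at most $C_E$ members.

The lower bound on $\Theta_{\mu_l}v$ and Bernstein's inequality also give
$\|\nabla v(s)\|_{L^2}\ge\delta_E$ at some time. By conservation of energy and
the Sobolev inequality, with a smaller $\delta_E$,
\begin{equation}\label{eq:vlower}
\|\nabla v(s)\|_{L^2}\ge\delta_E\quad\text{for all }s\in\RR .
\end{equation}

\emph{Step 3: each class is detected at time $\alpha_m$.}
Let $\QQ_t(\phi,\psi)=\int g^{ij}(z,t)\,\partial_i\phi\,\partial_j\bar\psi\,dz$,
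and define $\QQ_\infty$ in the same way from $g_\infty$. Put
$v_-=\lim_{s\to-\infty}e^{isA_\infty}v(s)$ in the first case of Step~1, and
$v_-=v(0)$ in the second. By \eqref{eq:vlower} we can choose
$\phi\in\mathcal S$ with $\QQ_\infty(\phi,\phi)=1$ and
$|\QQ_\infty(v_-,\phi)|\ge\delta_E$. Let $W_m$ be the corresponding linear
wave. We claim that
\begin{equation}\label{eq:detect}
\QQ_{\alpha_m}\big(u_m(\alpha_m),W_m(\alpha_m)\big)\to\QQ_\infty(v_-,\phi).
\end{equation}

If $t_m=\alpha_m$ this follows from $v_m(0)\rightharpoonup v(0)$. Otherwise,
evaluate $\QQ_t(u_m,W_m)$ at $t=t_m-K\lambda_m^2$. By
Proposition~\ref{prop:waves}(i), it tends to
$\QQ_\infty(v(-K),e^{iKA_\infty}\phi)$ as $m\to\infty$. This in turn tends to
$\QQ_\infty(v_-,\phi)$ as $K\to\infty$. It remains to control the change
between $\alpha_m$ and $t_m-K\lambda_m^2$. The equations give
\begin{equation}\label{eq:Qdot}
\frac d{dt}\QQ_t(u_m,W_m)=(\partial_t\QQ_t)(u_m,W_m)+
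i\QQ_t\big(N[u_m]-Vu_m,W_m\big).
\end{equation}
The terms with $\partial_t\QQ_t$ and $V$ are uniformly bounded, so they
contribute $O(|I_m|)$. We have
$|\nabla N[u_m]|\le C|u_m|^{p-1}(|u_m|+|\nabla u_m|)$ and $(p-1)/a+2/b=1$. By
the Cauchy--Schwarz and H\"older inequalities and \eqref{eq:persist}, the
nonlinear term contributes at most
\[
C(E,L)\Big(\iint_{F_{m,K}}|u_m|^{p-1}|\nabla W_m|^2\Big)^{1/2}.
\]
Apply Lemma~\ref{lem:bubble}(ii) on the whole of $I_m$, with a new parameter
$\epsilon'$. The number of cylinders is bounded independently of $m$, and their
radii are at most $1$ for large $m$. Since $(p-1)\sigma=2$, the last integral
is at most
\[
C\|h\|_{a,I_m}^{p-1}\|\nabla W_m\|_{b,I_m}^2+C(E,L,\epsilon')
\sup_{y,\,s,\,r\le1}r^{-2}\iint_{\Cyl(y,s,r)\cap F_{m,K}}|\nabla W_m|^2 .
\]
The first term tends to zero with $\epsilon'$, uniformly in $m$, by
\eqref{eq:Wbounds}. For fixed $\epsilon'$, the second tends to zero as
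$m\to\infty$ and then $K\to\infty$, by Proposition~\ref{prop:waves}(iii). This
proves \eqref{eq:detect}.

\emph{Step 4: there are at most $C_E$ classes.}
Let $W_m$ and $W_m'$ be the waves attached to two classes. As in
\eqref{eq:Qdot}, $\QQ_t(W_m,W_m')$ varies by $O(|I_m|)$ on $I_m$. In
particular, $\QQ_{\alpha_m}(W_m,W_m)\to1$. We show that
$\QQ_{\alpha_m}(W_m,W_m')\to0$ if the classes are distinct.

By \eqref{eq:Wbounds},
$|\QQ_t(W_m,W_m')|\le C\|W_m\|_{L^2}\|W_m'\|_{H^2}\le C\lambda_m/\lambda_m'$,
and the same holds with the roles exchanged. So we may suppose that the ratio
of the scales is constant. Absorbing it into the Schwartz function $\phi'$, we
may suppose that $\lambda_m'=\lambda_m$. Now evaluate at $t=t_m'$. It suffices
to show that $(G_m')^{-1}W_m(t_m')\rightharpoonup0$ in $H^1$. If
$|t_m'-t_m|/\lambda_m^2\to\infty$, this is Proposition~\ref{prop:waves}(ii).
Otherwise we may assume that $(t_m'-t_m)/\lambda_m^2$ converges. Then
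$|z_m'-z_m|/\lambda_m\to\infty$ by \eqref{eq:orth}, and the claim follows from
Proposition~\ref{prop:waves}(i).

The waves attached to the different classes are thus asymptotically orthonormal
for $\QQ_{\alpha_m}$. By Bessel's inequality and \eqref{eq:detect},
\[
(\text{number of classes})\cdot\delta_E^2\le
\limsup_m\QQ_{\alpha_m}(u_m,u_m)\le CE^2 .
\]
Together with Step~2, this gives $L\le C_E$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{Failure below the critical exponent}
Let $t_1=-T-1$ and $0<\lambda\le1$. If $u$ solves the Euclidean equation with
incoming data $f$, then so does
$u^\lambda(z,t)=\lambda^{-2/(p-1)}u(z/\lambda,(t-t_1)/\lambda^2)$, with
incoming data
\[
f^\lambda(\zeta)=\lambda^{s_c+n/2}e^{it_1|\zeta|^2}f(\lambda\zeta).
\]
For $f\in\mathcal S$ we have
\begin{equation}\label{eq:scale}
\|f^\lambda\|_{\W^k}\le C\lambda^{s_c-k},\qquad
\|f^\lambda\|_{\HH^{s_c}}\le\|f\|_{\HH^{s_c}} .
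\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Since $P=P_0$ for $t\le t_1$, by \eqref{eq:scale} it suffices to find
$f\in\mathcal S$ for which the Euclidean equation has no solution on
$[-\infty,0]$. Let $\gamma=n(p-1)/2$. Then $\gamma>2$, because $s_c>0$. Fix
$0\ne\psi\in\mathcal S$ and an integer $l>n/2$. For $\delta$ small and $t_0$
large, let $f=M\psi$, where $M^{p-1}t_0^{1-\gamma}=\delta$.

Suppose that a solution $u$ exists on $[-\infty,0]$. By
Proposition~\ref{prop:persist} it is Schwartz in $z$. The pseudoconformal
identity \cite[\S7.2]{Caz} says that
\[
H(t)=\|(z-2tD)u\|_{L^2}^2-\frac{8ct^2}{p+1}\|u\|_{L^{p+1}}^{p+1}
\]
satisfies $H'(t)=\frac{8c(\gamma-2)}{p+1}\,t\,\|u\|_{L^{p+1}}^{p+1}$. This is
nonpositive for $t<0$, so $H(-t_0)\ge H(0)\ge0$.

On the other hand, $\partial_t\Pi u=i\Pi N[u]$ and
$\LL_tN[u]=c(4\pi|t|)^{-\gamma}|\LL_tu|^{p-1}\LL_tu$. By \eqref{eq:LPi} and the
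algebra property of $H^l$,
\[
\|\partial_t\Pi u\|_{H^l}\le C|t|^{-\gamma}\|\Pi u\|_{H^l}^p .
\]
A continuity argument gives $\|\Pi u(t)-M\psi\|_{H^l}\le C\delta M$ for
$t\le-t_0$. Fix $\delta$ small. For large $t_0$, \eqref{eq:LPi} then gives
$\|\LL_{-t_0}u\|_{L^{p+1}}\ge\frac M2\|\psi\|_{L^{p+1}}$. Hence
\[
H(-t_0)\le CM^2-C^{-1}M^{p+1}t_0^{2-\gamma}=M^2(C-C^{-1}\delta t_0).
\]
This is negative for large $t_0$, a contradiction.

(ii) Let $S_0$ be the Euclidean nonlinear scattering map, and let $S_{\rm lin}$
be the scattering map of $Pu=0$. For $\psi\in\mathcal S$, Duhamel's formula and
\eqref{eq:tame} give
$S(\epsilon\psi)=\epsilon S_{\rm lin}\psi+O(\epsilon^p)$ in $\W^k$. So a
derivative of $S$ at $0$ would agree with $S_{\rm lin}$ on $\mathcal S$.
Similarly, if $u_0$ is the free wave with data $\psi\ne0$, then
\[
\ang{S_0(\epsilon\psi)-\epsilon\psi,\psi}=
i(2\pi)^nc\,\epsilon^p\|u_0\|_{p+1,\RR}^{p+1}+O(\epsilon^{2p-1}).
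\]
We may therefore fix $f\in\mathcal S$, as small as we wish in $\HH^{s_c}$, with
$S_0f\ne f$. Let $u$ be its Euclidean solution. By \eqref{eq:scale},
$f^\lambda\in\OO_-$; let $\tilde u$ be the corresponding solution of
\eqref{eq:reduced}.

With $\tau=t-t_1$ we have
\[
u^\lambda(z,t)=\lambda^{s_c+n/2}(4\pi i\tau)^{-n/2}e^{i|z|^2/4\tau}
(\LL_{\tau/\lambda^2}u)(\lambda z/2\tau).
\]
The functions $\LL_tu$, $t\ge1$, are bounded in $\mathcal S$. So $u^\lambda$
and its $z$-derivatives are $O(\lambda^{s_c+n/2})$ on
$\{|z|\le R,\ |t|\le T\}$. It follows that
$Pu^\lambda-N[u^\lambda]=O(\lambda^{s_c+n/2})$ in $L^{b'}$. Both $u^\lambda$
and $\tilde u$ are small in $L^a$, so \eqref{eq:diff} and
Proposition~\ref{prop:linear} give
$\|\tilde u-u^\lambda\|_{X^0}=O(\lambda^{s_c+n/2})$. The same argument applies
with $c=0$. Therefore
\[
Sf^\lambda-S_{\rm lin}f^\lambda=(S_0f-f)^\lambda+O(\lambda^{s_c+n/2})
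\quad\text{in }L^2 .
\]
Choose $r>0$ so that $S_0f-f$ is not identically zero on $\{|\zeta|\ge r\}$.
For small $\lambda$, the left side has $L^2$ norm at least
$C^{-1}\lambda^{s_c}$ on $\{|\zeta|\ge r/\lambda\}$. Hence
\[
\|Sf^\lambda-S_{\rm lin}f^\lambda\|_{\W^k}\ge C^{-1}\lambda^{s_c-k}\ge
C^{-2}\|f^\lambda\|_{\W^k}.
\]
Since $\|f^\lambda\|_{\W^k}\to0$, this rules out differentiability at $0$.
\end{proof}

\subsection{The cubic equation in one dimension}
We use the following result of Deift and Zhou \cite[\S1 and
Theorem~1.10]{DZ}. The map from $u(0)$ to its reflection coefficient $r$ is a
bijection from $\W^1$ onto $\{r\in\W^1:\|r\|_{L^\infty}<1\}$. The solution of
$iu_t+u_{zz}=2|u|^2u$ with this initial value satisfies
\[
u(z,t)=t^{-1/2}\alpha(\zeta)e^{iz^2/4t-i\nu(\zeta)\log2t}+o(t^{-1/2}),
\qquad\zeta=z/2t,
\]
uniformly in $z$ as $t\to+\infty$. Here $\nu=-\frac1{2\pi}\log(1-|r|^2)$,
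$|\alpha|^2=\nu/2$, and
\[
\arg\alpha=-2K_+\nu+\frac\pi4+\arg\Gamma(i\nu)+\arg r,\qquad
K_+\nu(\zeta)=\int_{-\infty}^\zeta\log(\zeta-s)\,\nu'(s)\,ds ,
\]
where $\Gamma$ now denotes the gamma function.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The function $\bar u(z,-t)$ solves the same equation. Taking complex conjugates
in the Zakharov--Shabat system \cite[(1.3), (1.4)]{DZ} shows that its
reflection coefficient is $\overline{r(-\zeta)}$. Applying the formula above to
both solutions, we obtain \eqref{eq:modified} with
\begin{equation}\label{eq:fpm}
f_\pm=r\,m(\nu)\exp\big(\pm i(\vartheta(\nu)-2K_\pm\nu)\big).
\end{equation}
Here $K_-\nu(\zeta)=-\int_\zeta^\infty\log(s-\zeta)\nu'(s)\,ds$, and
\[
m(\nu)=\Big(\frac{2\pi\nu}{1-e^{-2\pi\nu}}\Big)^{1/2},\qquad
\vartheta(\nu)=\arg\Gamma(1+i\nu)-\nu\log2
\]
are smooth functions of $\nu$. The operator $K=K_++K_-$ is convolution with the
derivative of $\operatorname{sgn}(\zeta)\log|\zeta|$. It is therefore the
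Fourier multiplier $-2(\gamma_0+\log|D|)$, where $\gamma_0$ is Euler's
constant. Thus
\begin{equation}\label{eq:Smod}
f_+=f_-\exp\big(2i(\vartheta(\nu)-K\nu)\big),\qquad\nu=|f_-|^2/2\pi .
\end{equation}

Choose a real $h\in H^k$, supported in $[-1,1]$, with $|h|\le1/2$ and
$Kh\notin H^k$. Such an $h$ exists by the closed graph theorem, since the
multiplier is unbounded at high frequency. Let $\chi\in C_c^\infty$ be real and
equal to $1$ on $[-2,2]$. Put $f_-=\epsilon\chi\sqrt{1+h}$, which is
$O(\epsilon)$ in $\W^k$, and put
$\nu=f_-^2/2\pi=\epsilon^2(\chi^2+h)/2\pi$.

Define $r$ by \eqref{eq:fpm} with the lower sign. Then
$|r|^2=1-e^{-2\pi\nu}$. Since $\nu\in H^2$ has compact support and the
logarithm is locally integrable, $K_-\nu\in H^1_{\rm loc}$. So $r\in\W^1$ and
$\|r\|_{L^\infty}<1$, and $r$ determines a solution with incoming data $f_-$.

Suppose that $f_+\in H^k$. On $(-2,2)$ the function $f_-$ does not vanish, and
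the phase in \eqref{eq:Smod} is continuous. So the phase lies in
$H^k_{\rm loc}(-2,2)$, and hence so does $Kh$. For $|\zeta|>1$ we have
$Kh(\zeta)=\int h(s)|\zeta-s|^{-1}ds$, which lies in $H^k(\{|\zeta|>3/2\})$.
Therefore $Kh\in H^k(\RR)$, contrary to the choice of $h$.
\end{proof}

\appendix
\section{Propagation of concentrated waves}

We prove Proposition~\ref{prop:waves}. We write $\lambda=\lambda_m$, and pass
to subsequences freely. By \eqref{eq:Wbounds}, the functions
$(G_m')^{-1}W_m(t_m')$ are bounded in every $H^l$. So in (i) and (ii) it is
enough to prove convergence in $L^2$, strong and weak respectively.

\begin{proof}[Proof of (i)]
The function $G_m^{-1}W_m(t_m+\lambda^2s)$ solves $(D_s+A_m(s))w=0$, where
$A_m(s)$ has coefficients $g^{ij}(z_m+\lambda y,t_m+\lambda^2s)$. We have
$(A_m(s)-A_\infty)e^{-isA_\infty}\phi\to0$ in $L^2$, locally uniformly in $s$.
The claim follows from Duhamel's formula and unitarity.
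\end{proof}

\begin{proof}[Proof of (ii)]
Let $\phi_m=\lambda^{-n/2}\phi((z-z_m)/\lambda)$ and
$\psi_m=\lambda^{-n/2}\psi((z-z_m')/\lambda)$, and put $w(t)=U(t,t_m)\phi_m$.
We must show that
\begin{equation}\label{eq:weak}
\ang{w(t_m'),\psi_m}\to0 .
\end{equation}
By unitarity, we may restrict $\phi$ and $\psi$ to dense subsets of $L^2$, and
we may exchange their roles. Put $\tau=|t_m'-t_m|$ and $d=\tau/\lambda$. Then
$\tau\to0$ and $\lambda^2/\tau\to0$. There are three cases.

\emph{Case 1: $z_m$ or $z_m'$ is unbounded.}
By symmetry we may assume that $|z_m|\to\infty$ and $z_m/|z_m|\to e$. Take
$\psi\in\mathcal S$ and $\hat\phi\in C_c^\infty(\RR^n\setminus\RR e)$. The free
wave $w_0(t)=e^{-i(t-t_m)\Delta}\phi_m$ is an oscillatory integral in $\eta$
with phase
\[
\lambda^{-1}(z-z_m)\cdot\eta-\lambda^{-2}(t-t_m)|\eta|^2 .
\]
For $|z|\le R$ and $\eta\in\operatorname{supp}\hat\phi$, the angle between
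$z-z_m$ and $\pm\eta$ is bounded below. So the gradient of the phase has length
at least $C^{-1}(\lambda^{-1}|z_m|+\lambda^{-2}|t-t_m|)$. Integration by parts
shows that $w_0$ and its $z$-derivatives are $O(\lambda^\infty)$ for
$|z|\le R$. Thus $(D_t+A)w_0\to0$ in $L^\infty L^2$, and hence
$\|w(t_m')-w_0(t_m')\|_{L^2}\to0$. The Euclidean dispersive estimate gives
$|\ang{w_0(t_m'),\psi_m}|\le C(\lambda^2/\tau)^{n/2}$, and \eqref{eq:weak}
follows.

\emph{Case 2: $z_m$ and $z_m'$ are bounded, and $d\to\infty$.}
Take $\phi,\psi\in\mathcal S$, and let $Z=z\cdot D-2(t-t_m)A(t)$. Where the
metric is Euclidean, $Z$ commutes with $D_t+A$. Hence $[D_t+A,Z]$ is a second
order operator in $z$, with coefficients supported in $|z|\le R$ and uniformly
bounded with their derivatives. By \eqref{eq:sob1} with $s=1$,
\[
\|(D_t+A)Zw\|_{L^2H^{-1/2}}\le C\|\phi_m\|_{H^1}\le C\lambda^{-1}.
\]
Also $\|Zw(t_m)\|_{L^2}\le C\lambda^{-1}$, since $z_m$ is bounded. By
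\eqref{eq:sob2}, $\|Zw(t_m')\|_{L^2}\le C\lambda^{-1}$. Pair this with
$\psi_m$, and use $\|(z\cdot D)^*\psi_m\|_{L^2}\le C\lambda^{-1}$. We get
\[
|\ang{w(t_m'),\lambda^2A(t_m')\psi_m}|\le C\lambda/\tau=C/d\to0 .
\]
Let $A_\infty'$ be the constant coefficient operator with coefficients
$\lim g^{ij}(z_m',t_m')$. Up to an error that is $o(1)$ in $L^2$,
$\lambda^2A(t_m')\psi_m$ is the rescaling of $A_\infty'\psi$. Since
$A_\infty'\mathcal S$ is dense in $L^2$, \eqref{eq:weak} follows.

\emph{Case 3: $z_m$, $z_m'$ and $d$ are bounded.}
Take $\phi,\psi\in C_c^\infty$. Suppose that $t_m'>t_m$; the other case is the
same. Put $h=\lambda/d=\lambda^2/\tau\to0$, and
$\tilde w(y,s)=d^{n/2}w(z_m+dy,t_m+\tau s)$. Then
\[
(hD_s+h^2D_ig_m^{ij}D_j)\tilde w=0,\qquad
\tilde w(y,0)=h^{-n/2}\phi(y/h),
\]
where $g_m(y,s)=g(z_m+dy,t_m+\tau s)$. These metrics are bounded with all
derivatives, and they converge in $C^\infty_{\rm loc}$ to a complete metric
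$\tilde g(y)$. The limit is independent of $s$, because $\tau\to0$.

Let $\Phi_s$ be the Hamilton flow of $\tilde g^{ij}\eta_i\eta_j$. For
$q\in C_c^\infty(\RR^{2n})$ put $q_s=q\circ\Phi_{1-s}$. The semiclassical
commutator formula gives, uniformly for $0\le s\le1$,
\[
\frac d{ds}\ang{\mathrm{Op}_h(q_s)\tilde w,\tilde w}=
\big\langle\mathrm{Op}_h\big(\partial_sq_s+\{g_m^{ij}\eta_i\eta_j,q_s\}\big)
\tilde w,\tilde w\big\rangle+O(h)=o(1).
\]
Consequently
\[
\ang{\mathrm{Op}_h(q)\tilde w(1),\tilde w(1)}\to
(2\pi)^{-n}\int q(\Phi_1(0,\eta))\,|\hat\phi(\eta)|^2\,d\eta .
\]
The limiting measure has the full mass $\|\phi\|_{L^2}^2$. So the measures
$|\tilde w(y,1)|^2dy$ are tight, and they converge to the pushforward of
$(2\pi)^{-n}|\hat\phi|^2d\eta$ under the map sending $\eta$ to the base point
of $\Phi_1(0,\eta)$.

On each ray from the origin this map is a nonconstant geodesic, so it takes any
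given value at most countably often. In polar coordinates we see that its
fibres have measure zero. The pushforward therefore has no atoms. It follows
that the mass of $\tilde w(1)$ in a ball of radius $O(h)$ tends to zero,
uniformly in the centre. In the $y$ variable, $\psi_m$ is supported in such a
ball. The Cauchy--Schwarz inequality gives \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of (iii)]
Write $W=W_m$. We first prove a local smoothing estimate at all small scales.
If $r\le1$, $y\in\RR^n$, and $I\subset[-T,T]$ has length at most $2r^2$, then
\begin{equation}\label{eq:smallball}
\int_I\int_{|z-y|\le r}|\nabla W|^2\le Cr\lambda .
\end{equation}
Fix $l\in\{1,\dots,n\}$, and put $\beta=\arctan((z_l-y_l)/r)$. Define the
vector field $\Xi=\beta g^{lj}\partial_j$, and let
$M(t)=\Im\int\bar W\,\Xi W\,dz$. By \eqref{eq:Wbounds}, $|M(t)|\le C\lambda$.
Integration by parts gives
\begin{align*}
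M'(t)={}&\Re\int\big(2g^{ik}\partial_i\Xi^j-\Xi(g^{jk})\big)
\partial_jW\,\partial_k\bar W\\
&+\Re\int g^{ik}(\partial_i\operatorname{div}\Xi)\,W\partial_k\bar W
+\Im\int\bar W(\partial_t\Xi)W .
\end{align*}
In the first integral, the terms in which $\beta$ is not differentiated contain
a derivative of $g$. Hence, with no sum over $l$,
\[
M'(t)=2\int(\partial_l\beta)\,|g^{lj}\partial_jW|^2+
O\Big(\int_{|z|\le R}|\nabla W|^2+r^{-2}\|W\|_{L^2}\|\nabla W\|_{L^2}\Big).
\]
The integral of the first error term over $I$ is $O(\lambda)$, by
\eqref{eq:Wbounds} with $s=1/2$. The integral of the second is $O(\lambda)$
because $|I|\le2r^2$. We have $\partial_l\beta\ge0$ everywhere, and
$\partial_l\beta\ge1/(2r)$ for $|z-y|\le r$. Summing over $l$ proves
\eqref{eq:smallball}.

Next, apply (ii) in $H^l$ with $l>n/2+1$, and evaluate the gradient at the
origin. This gives $\lambda^{n/2}\nabla W_m(z_m',t_m')\to0$ for every sequence
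as in (ii). By a diagonal argument,
\[
\lim_{K\to\infty}\limsup_{m\to\infty}\
\lambda_m^n\|\nabla W_m\|_{L^\infty(F_{m,K})}^2=0 .
\]
Now fix $K_1>1$. For $r\ge K_1\lambda$, the quantity in (iii) is at most
$C/K_1$, by \eqref{eq:smallball}. For $r\le K_1\lambda$, it is at most
$CK_1^n\lambda^n\|\nabla W_m\|^2_{L^\infty(F_{m,K})}$. Let $m\to\infty$, then
$K\to\infty$, and finally $K_1\to\infty$.
\end{proof}

\end{document}
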